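\documentclass[final]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\newcommand{\ccbar}{$c\bar{c}$}
\newcommand{\jpsi}{$J/\psi$}
\newcommand{\psip}{$\psi^{\prime}$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Soft colour mappings and spin-orbit correlations in charmonium production}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={December 2026}}

\begin{abstract}
Colour evaporation models map perturbative \ccbar\ pairs onto charmonium
resonances. We determine exactly which $\chi_c$ rates and helicity populations
such mappings can give, for any hard process and any dependence on pair mass
and colour field that is common to the triplet. Unless both spin and orbit are
polarised event by event,
$\sigma(\chi_{c2})=\sigma(\chi_{c1})+2\sigma(\chi_{c0})$, and the
$\chi_{c2}/\chi_{c1}$ ratio is at least $2(1+\sqrt{10})/9\simeq0.925$ for every
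direction of the decay muons. LHC data give $0.62\pm0.05$. We also solve the
general case, and find the smallest admixture to spin statistics that gives the
observed ratio. With its one parameter fixed by this ratio, the resulting model
agrees with the measured $\chi_{c1}$ and $\chi_{c2}$ polarisations and the
$\chi_{c0}$ rate. It leaves the direct \jpsi\ and \psip\ cross sections of the
gaussian mass mapping unchanged.
\end{abstract}

\maketitle

Charmonium hadroproduction is treated in two steps. A \ccbar\ pair is created at
short distance, and soft interactions then neutralise its colour and decide
which resonance is formed. We first recall what is known about the two steps,
and then find the full range of results that a probabilistic model of the second
one can give.

The hard step is given by perturbative QCD (pQCD), through matrix elements or
parton showers. We only need the pair cross section to be non-negative, so our
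general results do not depend on the order in $\alpha_s$, the parton densities
or the collision energy. One further property is useful. With unpolarised beams,
parity and time reversal forbid a polarisation of the $c$ or the $\bar c$ at
tree level, even when all momenta are fixed. Loops induce a polarisation at the
per cent level \cite{KPR}.

For the soft step, the Colour Evaporation Model (CEM) \cite{CEM} gives each
resonance a fitted share of the pairs below the open charm threshold. The Soft
Colour Interaction (SCI) model \cite{SCI} uses spin statistics instead. Brenner
Mariotto, Gay Ducati and Ingelman \cite{BGI} let the shares depend on the pair
mass $M$. A state with mass $m_i$, spin $J_i$ and radial quantum number $n_i$
gets the relative weight
\begin{equation}
\frac{2J_i+1}{n_i}\,\exp\left[-\frac{(M-m_i)^2}{2\sigma_{sme}^2}\right],
\qquad \sigma_{sme}\simeq400~\mathrm{MeV}.
\label{gauss}
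\end{equation}
This accounts for the \psip\ to \jpsi\ ratio, its energy dependence and the
feed-down fractions. The improved CEM of Ma and Vogt \cite{ICEM} adds a
state-dependent mass threshold and momentum shift, and Cheung and Vogt \cite{CV}
obtained polarisations by projecting the hard amplitudes on partial waves. Both
fit one normalisation per state, so neither predicts the $\chi_{c2}/\chi_{c1}$
ratio.

Complete spin randomisation is known to give $2J+1$ counting and no
polarisation, in conflict with data \cite{BBL05}. This leaves open whether a
better mapping could succeed, for example one that remembers the spin of the
pair or the direction of the colour field. Non-relativistic QCD (NRQCD)
\cite{NRQCD} does describe the $\chi_c$ data, with one fitted parameter for the
ratio and the polarisations \cite{chiNLO}. It uses projected amplitudes,
however, and is not a mapping that can be applied to pairs in an event
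generator.

To treat all mappings together, let $\omega$ be the history of an event. It
comprises the parton momenta, the remnants, the soft field and all random
choices made by the model. Let $d\mu(\omega)\ge0$ be the cross section for
histories that end in the $\chi_c$ triplet, in a given bin of its velocity. Each
history assigns a $3\times3$ density matrix $\rho_L$ to the $L=1$ orbit and
another, $\rho_S$, to the $S=1$ spin. The cross section for $\chi_{cJ}$ with
$|J_z|=h$ along a chosen axis is then
\begin{equation}
\sigma_{Jh}=\int d\mu(\omega)\;
\tr\left[\Pi_{Jh}\;\rho_L(\omega)\otimes\rho_S(\omega)\right],
\label{map}
\end{equation}
where $\Pi_{Jh}$ projects on total angular momentum $J$ and $J_z=\pm h$. We
write $\sigma_J=\sum_h\sigma_{Jh}$ and $r=\sigma_2/\sigma_1$. Equation
(\ref{map}) neglects the mass splittings within the triplet, which are restored
below. The separation of the heavy spin from an aligned remainder is modelled on
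the treatment of excited heavy mesons by Falk and Peskin \cite{FP}.

We label the class of all probabilistic mappings of this form {\bf PM}. Its
states are the separable ones of quantum information theory \cite{Werner}. The
evaporation mappings, labelled {\bf EM}, are the subclass in which at least one
of the vectors
\[
\vec P_L=\tr(\vec L\rho_L),\qquad \vec P_S=\tr(\vec S\rho_S)
\]
vanishes in each history. Any tensor alignment is allowed. EM includes the
following cases.

(i) Spin statistics, where $\rho_L$ and $\rho_S$ are proportional to the unit
matrix, with any weight in $M$.

(ii) Any rotation and parity invariant mapping in which the orbital state
depends only on the $c$ and $\bar c$ momenta. The pair rest frame then contains
a single polar vector, from which no axial vector can be made. Hence
$\vec P_L=0$, for any hard process at any order.

(iii) Any mapping of tree-level pairs in which an arbitrary anisotropic field
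forms the orbit and rotates the two quark spins, provided that the probability
of a history does not depend on the spins. A rotation leaves an unpolarised
quark unpolarised, and projecting on the triplet does not change the mean of
$\vec S$. Hence $\vec P_S=0$, however strong the precession.

The range of EM is simple in terms of $D_1=\sigma_{21}-\sigma_{11}$ and
$D_2=\sigma_{22}-\sigma_{10}$. {\em Six non-negative numbers $\sigma_{Jh}$ are
the cross sections of a mapping in EM if and only if}
\begin{equation}
\sigma_2=\sigma_1+2\sigma_0,\qquad D_2\ge0,\qquad
(D_1-2D_2)^2\le12\,\sigma_{20}D_2 .
\label{EM}
\end{equation}
In particular $r\ge1$, and $\chi_{c2}$ with helicity $\pm2$ is at least as
abundant as $\chi_{c1}$ with helicity zero.

To derive this we use Cartesian components, $(L_k)_{ij}=-i\epsilon_{kij}$.
Diagonalising $\rho_L$ and $\rho_S$ turns each history into a sum of pure ones,
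with an orbital vector $a$ and a spin vector $b$. We absorb the weights in the
norms of these vectors and write $\av{\cdots}$ for the sum over histories. The
trace, antisymmetric and symmetric traceless parts $A_0,A_1,A_2$ of the tensor
$a_ib_j$ are the amplitudes for $J=0,1,2$. With $a_\perp=(a_x,a_y)$, define
\begin{gather*}
X=a_xb_x+a_yb_y,\qquad Y=a_xb_y-a_yb_x,\qquad Z=a_zb_z,\\
u=b_za_\perp,\qquad v=a_zb_\perp,\qquad N=|a_\perp|^2|b_\perp|^2 .
\end{gather*}
Sorting the components by their behaviour under rotations about $z$ gives
\begin{equation}
\begin{aligned}
\sigma_{00}&=\tfrac13\av{|X+Z|^2}, &\qquad
\sigma_{20}&=\tfrac16\av{|2Z-X|^2},\\
\sigma_{11}&=\tfrac12\av{|u-v|^2}, &
\sigma_{21}&=\tfrac12\av{|u+v|^2},\\
\sigma_{10}&=\tfrac12\av{|Y|^2}, &
\sigma_{22}&=\av{N-\tfrac12|X|^2-\tfrac12|Y|^2}.
\end{aligned}
\label{comp}
\end{equation}

In this basis a density matrix has zero vector polarisation exactly when it is
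real. The projectors $\Pi_{Jh}$ are real and symmetric. If one factor in
(\ref{map}) is real, the imaginary antisymmetric part of the other therefore
drops out of the trace, and its real part is again a density matrix. In EM we
may thus take $a$ and $b$ real. Then $N=X^2+Y^2$ and $u\cdot v=XZ$, so with
$V=2Z-X$,
\begin{equation}
\av{X^2}=2D_2,\qquad \av{XZ}=\tfrac12D_1,\qquad
\av{XV}=D_1-2D_2,\qquad \av{V^2}=6\sigma_{20}.
\label{mom}
\end{equation}
The two inequalities in (\ref{EM}) state that the moment matrix of $X$ and $V$
is positive semidefinite. Inserting $X+Z=(V+3X)/2$ in $\sigma_{00}$ gives
$2\sigma_{00}=\sigma_{20}+D_1+D_2$, which is the sum rule.

Conversely, assume (\ref{EM}). Equation (\ref{mom}) then prescribes a positive
semidefinite moment matrix for $X$ and $Z$, with entries $x=\av{X^2}$,
$g=\av{XZ}$ and $w=\av{Z^2}$. Four histories realise the given cross sections.
The first has $a=(s,0,t)$ and $b=(s,0,\pm t)$, with the sign of $g$, $s^4=x$ and
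$t^4=g^2/x$ ($t=0$ if $x=0$). It supplies all of $x$ and $g$, a part $t^4\le w$
of $w$, and a part $2|g|=|D_1|$ of $\sigma_{11}+\sigma_{21}$. The other three
have $(a,b)$ along $(\hat z,\hat z)$, $(\hat z,\hat x)$ and $(\hat x,\hat y)$.
They contribute only to $w$, to $\sigma_{11}+\sigma_{21}$ and to $\av{Y^2}$,
respectively, and supply the non-negative remainders. This proves (\ref{EM}).

As a check, transverse colour octet pairs with an isotropic orbit \cite{CWT}
have $\sigma_{00}:\sigma_{10}:\sigma_{11}:\sigma_{20}:\sigma_{21}:\sigma_{22}
=2:3:3:1:3:6$, which lies on the boundary of (\ref{EM}). The sum rule expresses
that $\vec L\cdot\vec S$ has zero mean. For a spin triplet with any $L\ge1$ it
therefore reads $L\sigma_{L+1}=\sigma_L+(L+1)\sigma_{L-1}$.

Measured values of $r$ depend on the polarisations through the muon acceptance,
so we also need a bound that holds angle by angle. In the electric dipole decay
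$\chi_c\to J/\psi\,\gamma$ the photon couples to the first index of $A_J$ and
the \jpsi\ to the second. After integration over the photon direction, and apart
from the branching ratios and a common constant, the muon distribution in the
direction $n$ is
\begin{equation}
W_J(n)=\av{\tr A_J^\dagger A_J-|A_Jn|^2}.
\end{equation}
Its azimuthal average is proportional to $1+\lambda_J\cos^2\theta$ \cite{FLSW}.
The parts of $\sigma_1$ and $\sigma_2$ that give a longitudinal \jpsi\ are
$\ell_J=\av{|A_J\hat z|^2}$, and
\begin{equation}
\ell_1=\tfrac12\sigma_{11},\qquad
\ell_2=\tfrac23\sigma_{20}+\tfrac12\sigma_{21},\qquad
\lambda_J=\frac{\sigma_J-3\ell_J}{\sigma_J+\ell_J}.
\label{lam}
\end{equation}
{\em Every mapping in EM satisfies, for all $n$,}
\begin{equation}
W_2(n)\ge\gamma\,W_1(n),\qquad \gamma=\tfrac29\,(1+\sqrt{10})\simeq0.925,
\label{ang}
\end{equation}
{\em and this constant is the best possible.} The same bound then holds for
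yields inside any muon acceptance common to the two states.

Since $W_J$ is the mean of a real symmetric operator, it suffices to prove
(\ref{ang}) for real unit vectors $a$ and $b$. Put $c=a\cdot b$, with $|c|<1$,
because $W_1=0$ otherwise. Along $a+b$, $a-b$ and $a\times b$, the matrix $A_2$
has the eigenvalues $(c+3)/6$, $(c-3)/6$ and $-c/3$. In the same directions
$A_1^\dagger A_1$ has the eigenvalues $(1-c^2)/4$, $(1-c^2)/4$ and $0$. Both
$W_J$ are thus diagonal quadratic forms in this basis, and their ratio is
smallest along one of the three axes. There it equals
\[
\frac{9\mp6c+5c^2}{9(1-c^2)}\qquad\mbox{or}\qquad\frac{9+c^2}{9(1-c^2)}\ge1 .
\]
The first expression is at least $\gamma$ when
$(5+9\gamma)c^2\mp6c+9(1-\gamma)\ge0$. This is a perfect square for
$9\gamma^2-4\gamma-4=0$, which gives (\ref{ang}). Equality is reached at
$c=3/(5+9\gamma)$ with $n$ along $a+b$.

The mass splittings enter as extra weights $k_J(\omega)$ in (\ref{map}). The
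bounds $r\ge1$, $\sigma_{22}\ge\sigma_{10}$ and (\ref{ang}) hold history by
history. If $k_2\ge\kappa k_1$, they therefore survive with a factor $\kappa$ on
the right. For the weights (\ref{gauss}),
\[
\frac{k_2}{k_1}=\exp\left[\frac{\Delta m\,(M-\bar m)}{\sigma_{sme}^2}\right],
\]
where $\Delta m=45.5$~MeV and $\bar m=3.533$~GeV are the difference and the mean
of the two masses. The smaller charm mass used in \cite{BGI} gives
$M\ge2.7$~GeV, and so $\kappa\simeq0.79$. The model (\ref{gauss}) itself has
$r\ge5\kappa/3>1.31$ and $\lambda_1=\lambda_2=0$, whatever the pair spectrum.

We now compare with data. CMS has found that $\chi_{c1}$ and $\chi_{c2}$ are
polarised differently \cite{CMS}. Faccioli, Louren\c{c}o and Madlener \cite{FLM}
combined this result with the ATLAS and CMS cross sections at high $p_\perp$.
Their fit assumes no production model and adapts the acceptances to the fitted
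polarisations. It gives $rB_2/B_1=0.343\pm0.024$, where $B_1=(34.3\pm1.0)\%$ and
$B_2=(19.0\pm0.5)\%$ are the radiative branching ratios \cite{PDG}. Thus, with
the polarisations in the helicity frame,
\begin{equation}
r=0.62\pm0.05,\qquad\lambda_1=0.55\pm0.23,\qquad\lambda_2=-0.39\pm0.22 .
\label{data}
\end{equation}
We neglect the 2--3\% feed-down from \psip. The two states are compared at equal
$p_\perp/m_i$, that is at equal velocity. A comparison at equal $p_\perp$ would
raise $r$ by about 8\%.

The measured $r$ is less than half of the minimum for the mapping (\ref{gauss}),
and lies below the EM bound by seven times its error. Equations (\ref{lam}) and
(\ref{data}) also give $W_2(\hat z)/W_1(\hat z)=0.33\pm0.15$, against the bound
$0.925$. Here the three errors are added linearly to cover any correlation. The
data therefore exclude EM. Only if an extreme alignment is combined with the
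extreme value $\kappa=0.79$, which requires every $\chi_c$ to come from a pair
at threshold, do the discrepancies fall to two or three standard deviations.

We are thus led to the larger class PM, and first ask how much polarisation is
needed. For one normalised history let $F=\tr(\rho_L\rho_S)\ge0$ and
$C=\vec P_L\cdot\vec P_S\ge-1$. The $J=1$ states form the antisymmetric
subspace, and $\vec L\cdot\vec S$ has the eigenvalues $-2,-1,1$ for $J=0,1,2$.
The probabilities $p_J$ hence obey $p_1=(1-F)/2$, $p_2-p_1-2p_0=C$ and
$\sum p_J=1$. It follows that
\begin{equation}
p_2-r\,p_1=\frac{1-r}{2}+\frac{1+3r}{6}\,F+\frac{C}{3}.
\label{key}
\end{equation}
The left side averages to zero over all $\chi_c$ events, so the average of $C$
satisfies
\begin{equation}
-\overline{C}\ge\tfrac32\,(1-r)=0.57\pm0.08 .
\label{Cbound}
\end{equation}
Spin and orbit must each be polarised at least to this degree on average, and
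preferentially in opposite directions. The loop-induced quark polarisation is
far too small for this.

The range of PM can also be found exactly. Introduce an auxiliary number $U$ and
set
\begin{equation}
\begin{gathered}
x=2U,\qquad x'=D_2+U,\qquad \nu=\sigma_{22}+\sigma_{10}+U,\qquad
w=\sigma_{00}+\sigma_{20}-U,\\
2g=2\sigma_{00}-\sigma_{20}-U,\qquad 2g'=D_1,\qquad
e=\sigma_{11}+\sigma_{21}.
\end{gathered}
\label{defs}
\end{equation}
{\em The numbers $\sigma_{Jh}$ are the cross sections of a mapping in PM if and
only if, for some $U$,}
\begin{equation}
0\le x,x'\le\nu,\qquad w\ge0,\qquad g^2\le xw,\qquad g'^2\le x'w,\qquad
2|g|,\,2|g'|\le e .
\label{PM}
\end{equation}

For the proof, let $X'$ and $Z'$ be $X$ and $Z$ with $a$ replaced by $a^*$. Then
$|Z'|=|Z|$, $|X'|^2+|Y|^2=N$ and $u^*\cdot v=X'Z'^*$. With these identities,
(\ref{comp}) is equivalent to (\ref{defs}) with
\begin{gather*}
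x=\av{|X|^2},\qquad x'=\av{|X'|^2},\qquad \nu=\av{N},\qquad w=\av{|Z|^2},\\
g=\mathrm{Re}\av{XZ^*},\qquad g'=\mathrm{Re}\av{X'Z'^*},\qquad
e=\av{|u|^2+|v|^2}.
\end{gather*}
Necessity follows from the Cauchy--Schwarz inequality, together with
$|X|^2,|X'|^2\le N$ and $|u|^2+|v|^2\ge2\sqrt N|Z|$.

For sufficiency, note that $a_\perp=b_\perp=s(\cos\phi,i\sin\phi)$ gives
$N=|X'|^2=s^4$ and $|X|^2=s^4\cos^22\phi$. Conjugating $a$ exchanges primed and
unprimed quantities. Any two values of $|X|^2$ and $|X'|^2$ can therefore be
realised with $|a_\perp|=|b_\perp|$ and with $N$ equal to the larger one. By the
same symmetry we may assume $|g|\ge|g'|$. Put $x_1=g^2/w$ (zero if $w=0$) and
$x_1'=\min(x_1,x')$, so that $x_1\le x$ and $g'^2\le x_1'w$.

Take a first history with $N=|X|^2=x_1$, $|X'|^2=x_1'$ and
$|a_z|=|b_z|=w^{1/4}$. The phases of $Z$ and $Z'$ are the sum and the difference
of those of $b_z$ and $a_z$, so they can be chosen independently to give $g$ and
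$g'$. This history supplies all of $w$ and a part $2|g|$ of $e$. A second
history with $a_z=b_z=0$ supplies $x-x_1$ and $x'-x_1'$. It needs
$N=\max(x-x_1,x'-x_1')$, which is at most $\nu-x_1$ because $x'-x_1'$ is either
$0$ or $x'-x_1$. Histories along $(\hat x,\hat y)$ and $(\hat z,\hat x)$
contribute only to $\nu$ and to $e$, respectively, and supply what is left. This
proves (\ref{PM}).

The replacement $a\to a^*$ is the partial transposition of Peres \cite{Peres}.
His criterion is known to be sufficient for rotationally invariant states of two
spins one \cite{VW}, which covers the three unpolarised rates. Equation
(\ref{PM}) extends this to the six helicity cross sections.

One consequence involves only rates and muon distributions. From $x'\ge0$ we
have $\sigma_{10}-\sigma_{22}\le U$. The triangle inequality applied to
$3X=2(X+Z)-V$ gives $\sqrt{3U}\le\sqrt{2\sigma_0}+\sqrt{\sigma_{20}}$. By
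(\ref{lam}), $\sigma_{10}=\sigma_1-2\ell_1$,
$\sigma_{22}+\sigma_{20}/3\le\sigma_2-\ell_2$ and $2\sigma_{20}\le3\ell_2$.
Hence every mapping in PM obeys
\begin{equation}
(\sigma_1-2\ell_1)-(\sigma_2-\ell_2)\le
\tfrac23\left(\sigma_0+\sqrt{3\sigma_0\ell_2}\right).
\label{chi0}
\end{equation}
The central values (\ref{data}) then require $\sigma_0/\sigma_1$ to be at least
about $0.22$. A violation of (\ref{chi0}) would rule out all of PM. As far as
the mass splittings can be neglected, it would show that spin and orbit are
produced in an entangled state.

These results suggest how to improve the mapping (\ref{gauss}). Keep spin
statistics for a fraction $1-\eta$ of the $\chi_c$ events, and allow any mapping
in PM for the rest. {\em A ratio $r$ with $1/3\le r<5/3$ requires}
\begin{equation}
\eta\ge\frac{10-6r}{7+3r},
\label{eta}
\end{equation}
{\em with equality if and only if the remaining events have $L_n=-S_n=\pm1$ along
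some axis $n$.} Indeed, spin statistics gives $p_2-rp_1=(5-3r)/9$, whereas
(\ref{key}) gives $p_2-rp_1\ge(1-3r)/6$ for any history. The weighted sum must
vanish, which yields (\ref{eta}). Equality needs $C=-1$, so that both
polarisations are complete and opposite. In that case $F=0$ as well, and the
bound is reached.

Only the axis is left open. At high $p_\perp$ the pair comes from a fragmenting
gluon, and we choose its direction of flight. This defines the helicity
correlated mapping, labelled {\bf HCM}. A pair is first assigned to a multiplet
with the probabilities of \cite{BGI}. If this is the $\chi_c$ triplet, then with
probability $\eta$ it is put in one of the states $L_z=-S_z=\pm1$, both equally
likely, and otherwise spin statistics is used. These two states have
$|X|=|Y|=N=1$ and $Z=u=v=0$. By (\ref{comp}) the fractions within the triplet
are
\begin{equation}
\begin{gathered}
f_{00}=\frac{1-\eta}{9}+\frac{\eta}{3},\qquad
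f_{10}=\frac{1-\eta}{9}+\frac{\eta}{2},\qquad
f_{20}=\frac{1-\eta}{9}+\frac{\eta}{6},\\
f_{11}=f_{21}=f_{22}=\frac{2(1-\eta)}{9}.
\end{gathered}
\label{HCM}
\end{equation}
Using (\ref{lam}) we find $r=(10-7\eta)/(6+3\eta)$, $\lambda_1=9\eta/(8+\eta)$
and $\lambda_2=-9\eta/(40-25\eta)$. Eliminating $\eta$ leaves three relations
without parameters,
\begin{equation}
\lambda_1=\frac{15-9r}{11+3r},\qquad
\lambda_2=-\frac{15-9r}{5+45r},\qquad
\frac{\sigma_0}{\sigma_1}=\frac{3-r}{4}.
\label{pred}
\end{equation}

\begin{table}[t]
\begin{tabular}{lcccc}
\hline
 & $\sigma_2/\sigma_1$ & $\lambda_1$ & $\lambda_2$ & $\sigma_0/\sigma_2$\\
\hline
Spin statistics & $5/3$ & $0$ & $0$ & $1/5$\\
Gaussian mapping & $>1.31$ & $0$ & $0$ & \\
Any mapping in EM & $\ge1$ & & & $\le1/2$\\
HCM & input & $0.73\pm0.04$ & $-0.29\pm0.03$ & $0.96\pm0.10$\\
Data & $0.62\pm0.05$ & $0.55\pm0.23$ & $-0.39\pm0.22$ & $1.19\pm0.44$\\
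\hline
\end{tabular}
\caption{Relative rates and polarisations of the $\chi_c$ states. The first
three measurements are from \protect\cite{FLM}. The last is from
\protect\cite{LHCb}, at forward rapidity and lower $p_\perp$, with the errors
added in quadrature. The HCM errors are propagated from the input.}
\label{tab}
\end{table}

The measured $r$ gives $\eta=0.71\pm0.05$ and the values in Table~\ref{tab}. All
three agree with the data within one standard deviation, although the comparison
for $\chi_{c0}$ is only indicative because the kinematic range differs. The
errors on $\lambda_1$ and $\lambda_2$ are correlated, so we also test two
combinations. For \jpsi\ from $\chi_{c1}$ and $\chi_{c2}$ together, HCM gives
$\lambda=0.41$, against $0.27\pm0.19$ \cite{FLM}. For $\lambda_1=0.73$, the CMS
data alone give $\lambda_2=-0.28\pm0.55$, $-0.18\pm0.30$ and $-0.22\pm0.30$ in
their three $p_\perp$ bins \cite{CMS}, against our $-0.29$. That the data favour
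$J_z=0$ for both states was already noted in \cite{FLM}. HCM ties the size of
this alignment to the rates.

The results obtained with (\ref{gauss}) for the other states are retained. The
direct \jpsi\ and \psip\ cross sections, their $x_F$ and $p_\perp$ distributions
and their energy dependence are unchanged by construction. With $B_0=1.4\%$, the
feed-down $\sum_JB_Jf_J$ per $\chi_c$ is $0.221$ at $\eta=0$ and $0.208$ at
$\eta=1$. It changes by at most about 6\%.

A correlation of this sign is present in pQCD when the emitted gluon is not
soft. The fragmentation functions for $g\to\chi_{cJ}$, with the leading colour
singlet and colour octet terms, are \cite{BY}
\begin{gather*}
d_J(z)=K\left[(2J+1)\,d(z)+Q_J\,\delta(1-z)+R_J(z)\right],\qquad
Q_{0,1,2}=\tfrac14,\ \tfrac38,\ \tfrac78,\\
R_0=\tfrac18z(85-26z)+\tfrac98(5-3z)\ln(1-z),\qquad
R_1=-\tfrac34z(1+4z),\\
R_2=\tfrac54z(11-4z)+9(2-z)\ln(1-z).
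\end{gather*}
Here $K>0$, and $d(z)$ is independent of $J$ and contains the octet term and the
soft singularity. Both the $d(z)$ terms and the constants $Q_J$ obey the sum
rule in (\ref{EM}). What remains is
\begin{equation}
d_2-d_1-2d_0=-\tfrac94K\left[z(3-2z)-(3-z)\ln(1-z)\right]<0
\qquad(0<z<1).
\end{equation}
The pattern of the deviation from spin statistics can be compared too. The ratio
$(\sigma_0-\sigma_1/3)/(\sigma_2-5\sigma_1/3)$ equals $-1/4$ in HCM. For a gluon
spectrum $p_\perp^{-m}$ one has $\sigma_J\propto\int_0^1z^{m-1}d_J\,dz$, and $K$
and $d(z)$ cancel in this ratio. For $m=6$ the $Q_J$ and $R_J$ terms give
$0.315$, $-0.107$ and $-1.802$ for $J=0,1,2$, so the ratio is $-0.22$. For $m=5$
it is $-0.24$.

This agreement supports HCM but does not derive it. The model was constructed
with the data known, and $\eta$ is fitted at high $p_\perp$ only. We do not
claim a better fit than NRQCD. What HCM provides is a comparable description of
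the $\chi_c$ ratios and polarisations by positive probabilities, which can be
applied to any sample of perturbative pairs.

In summary, we have found necessary and sufficient conditions for $\chi_c$ cross
sections to arise from a probabilistic mapping of \ccbar\ pairs. They are
(\ref{EM}) for the evaporation mappings and (\ref{PM}) in general, and they
apply equally to $\chi_b$. The LHC data violate the first set. Neither higher
orders in the hard process, nor a common reweighting in the pair mass, nor a
tensor alignment of spin or orbit can remove this conflict within EM.

To conclude, a probabilistic mapping needs a strong antialignment of spin and
orbit in individual events. Adding the smallest such component to the gaussian
mapping keeps its description of \jpsi\ and \psip\ and extends it to the rates
and polarisations of the $\chi_c$ states. A measurement of $\chi_{c0}$ at high
$p_\perp$ would test both the model, which gives $\sigma_0/\sigma_1\simeq0.6$,
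and the whole probabilistic approach through (\ref{chi0}).

\end{document}
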